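\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\SPT}{\mathrm{SPT}}
\newcommand{\Brun}{\mathrm{Brun}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}

\numberwithin{equation}{section}

\begin{document}

\title{Cablings of planar braids and homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that cabling embeds Milnor's simplicial group $F[S^2]$ in the simplicial group of pure planar braids. This solves a problem of Bardakov, Kumar and Singh and describes $\pi_n(S^k)$, $k\geq 3$, in terms of planar braids. We also give generators for all Brunnian planar braid groups, and show that the pure planar braid group on $n$ strands is virtually a right-angled Artin group exactly when $n\leq 6$.
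\end{abstract}

\maketitle

\section{Introduction}

In this article we show that the cablings of the generator of the $3$-strand pure planar braid group satisfy no relations. They therefore generate a simplicial group model for $\Omega S^3$, and the homotopy groups of $S^3$ become subquotients of pure planar braid groups.

For Artin braids the corresponding fact is due to Cohen and Wu. Deleting and doubling strands make the pure braid groups into a simplicial group $\mathrm{AP}_*$, with $P_{n+1}$ in degree $n$. The generator of $P_2$ determines a simplicial homomorphism out of Milnor's model $F[S^1]$ for $\Omega S^2$~\cite{Milnor}.

\begin{thm}[Cohen--Wu~\cite{CW}]
The homomorphism $F[S^1]\to \mathrm{AP}_*$ is injective.\hfill $\Box$
\end{thm}

Together with the work of Berrick, Cohen, Wong and Wu~\cite{BCWW}, this theorem ties $\pi_*(S^2)$ to Brunnian braids.

Planar braids, or \emph{twins}, are drawn in a strip of the plane, with double points allowed and triple points forbidden~\cite{Kh}. The twins on $n$ strands form the right-angled Coxeter group
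$$
T_n=\langle t_1,\ldots,t_{n-1}\ |\ t_i^2=1,\ \ t_it_j=t_jt_i \textrm{ for } |i-j|\geq 2\rangle,
$$
where $t_i$ crosses the strands in positions $i$ and $i+1$. The \emph{pure twin group} $\PT_n$ is the kernel of the natural map from $T_n$ to the symmetric group $\Sigma_n$. Bardakov, Kumar and Singh~\cite{BKS} assembled the pure twin groups into a simplicial group $\SPT_*$, with $\SPT_n=\PT_{n+1}$, and constructed a cabling homomorphism
$$
\Theta\colon F[S^2]\longrightarrow \SPT_*
$$
with the aim of describing $\pi_*(S^3)$ by twins. They checked that $\Theta$ is injective in low degrees and left the general case as an open problem.

The problem can be stated without simplicial language as follows.
\begin{enumerate}
\item[]\textbf{Step 1.} Take the generator $c=(t_1t_2)^3$ of $\PT_3\cong\Z$.
\item[]\textbf{Step 2.} For $1<a<b\leq n$, replace the three strands of $c$ by the bundles of parallel strands
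$$
\{1,\ldots,a-1\},\qquad \{a,\ldots,b-1\},\qquad \{b,\ldots,n\}.
$$
Call the resulting pure twin $c_{a,b}$.
\end{enumerate}
Let $K_n\leq \PT_n$ be generated by the twins $c_{a,b}$, with $K_1=K_2=1$. Then $K_n$ is the image of $\Theta$ in degree $n-1$, and the question is whether these generators are free. Our main result says that they are.

\begin{thm}\label{thm:main}
For every $n\geq 3$, the group $K_n$ is free of rank $\binom{n-1}{2}$ on the twins $c_{a,b}$, and it is a retract of $\PT_n$. In particular, $\Theta\colon F[S^2]\to\SPT_*$ is a simplicial monomorphism, and in each degree it induces split monomorphisms on all lower central quotients.
\end{thm}

Let $D_j\colon \PT_n\to\PT_{n-1}$ delete the $j$-th strand. A pure twin is \emph{Brunnian} if it is killed by every $D_j$. Write $\Brun_n$ for the group of Brunnian twins on $n$ strands, and put
$$
C_n=\{\beta\in \PT_n\ |\ D_j\beta\in K_{n-1}\textrm{ for } 1\leq j\leq n\}.
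$$
The group $C_n$ contains $K_n$ and $\Brun_n$. The homotopy groups of $S^3$ measure what else it contains.

\begin{thm}\label{thm:spheres}
For $n\geq 2$, the subgroup $K_{n+1}\cdot\Brun_{n+1}$ is normal in $C_{n+1}$, and
$$
\pi_n(S^3)\cong C_{n+1}/(K_{n+1}\cdot \Brun_{n+1}).
$$
\end{thm}

\noindent\textbf{Note.} Every sphere of dimension greater than $3$ has a description of the same form, with $c$ replaced by an explicit iterated commutator of cablings. See Theorem~\ref{thm:allspheres}.

\medskip
The groups $\Brun_n$ are known to be free~\cite{BKS}. We give generators for them for all $n$. Regard $T_m$ as a subgroup of $T_{m+1}$ by adding a straight strand on the right. Let $\sh\colon T_m\to T_{m+1}$, $t_i\mapsto t_{i+1}$, add one on the left. The twin
$$
v_q=t_{q-1}t_{q-2}\cdots t_1,\qquad v_1=1,
$$
carries the strand in position $q$ to position $1$. Define $b_m\in\PT_m$ by
\begin{equation}\label{eq:b}
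b_3=c,\qquad b_{m+1}=b_m\cdot v_{m+1}\,\sh(b_m)^{-1}\,v_{m+1}^{-1}.
\end{equation}
For $g\in T_n$, let $g(p)$ be the starting position of the strand which ends in position $p$. A \emph{basic twin} is an element
$$
g\,\sh^p(b_m)\,g^{-1}\in\PT_n,\qquad g\in T_n,\quad m\geq 3,\quad 0\leq p\leq n-m,
$$
and its \emph{support} is $\{g(p+1),\ldots,g(p+m)\}$. For $S\subseteq\{1,\ldots,n\}$ with $|S|\geq 3$, let $R_S$ be the subgroup generated by the basic twins with support $S$. It is normal in $\PT_n$.

\begin{thm}\label{thm:brunnian}
For $n\geq 3$,
$$
\Brun_n=\prod_{S_1\cup\cdots\cup S_t=\{1,\ldots,n\}}[[R_{S_1},R_{S_2}],\ldots,R_{S_t}].
$$
Here $t\geq 1$, and the factor with $t=1$ is the normal closure of $b_n$ in $T_n$.
\end{thm}

\noindent\textbf{Note.} Brunnian Artin braids on at least three strands form a symmetric commutator subgroup~\cite{LW,BMVW}. For twins, the factor with $t=1$ cannot be omitted, because $b_n\notin[\PT_n,\PT_n]$. See Proposition~\ref{prop:onto}.

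\medskip
Our last result concerns the isomorphism type of $\PT_n$. This group is free for $n\leq 5$~\cite{BSV,GLR}, and $\PT_6$ is a free product of a free group and twenty copies of $\Z^2$~\cite{MR}. Naik, Nanda and Singh conjectured that $\PT_n$ is always a right-angled Artin group. Genevois~\cite{Gen} disproved this by showing that $\PT_n$ is not virtually a right-angled Artin group for $n=7$ and for $n\geq 11$. We give one argument for all $n\geq 7$, which decides the remaining cases $n=8,9,10$.

\begin{thm}\label{thm:raag}
For $n\geq 7$, no subgroup of finite index in $\PT_n$ is a retract of a right-angled Artin group. Hence $\PT_n$ is virtually a right-angled Artin group if and only if $n\leq 6$.
\end{thm}

We add some comments on the methods. The theorem of Cohen and Wu is proved by a computation in the Lie algebras of the pure braid groups. For twins there is a shorter route, since points on a line are ordered. Recording which strand is leftmost turns a pure twin into a loop in a complete graph, and this gives a left inverse to $\Theta$ in each degree. The abelianization of this map counts crossings of walls in a configuration space, as do the cocycles of Baryshnikov described in~\cite{DT}. To pass from $S^3$ to higher spheres we use a lemma of Mikhailov and Wu~\cite{MW}. Theorems~\ref{thm:brunnian} and~\ref{thm:raag} rest on the retractions given by deleting strands. Theorem~\ref{thm:spheres} is a structural description, and we do not use it to compute any new homotopy group.

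Section~\ref{sec:simplicial} collects the simplicial facts that are needed. Theorems~\ref{thm:main} and~\ref{thm:spheres} are proved in Section~\ref{sec:cabling}, Theorem~\ref{thm:brunnian} in Section~\ref{sec:brunnian}, and Theorem~\ref{thm:raag} in Section~\ref{sec:raag}.

\vspace{.5cm}
\section{The Simplicial Group of Pure Twins}\label{sec:simplicial}
\vspace{.5cm}

Words in $T_n$ are read from left to right, and each strand is labelled by its starting position. With the notation of the introduction, $(gh)(p)=g(h(p))$, and strand $j$ of $g$ ends in position $g^{-1}(j)$.

Deleting or doubling a strand respects the defining relations of $T_n$. Thus $D_j$ is defined on all of $T_n$, and
\begin{equation}\label{eq:delete}
D_j(gh)=D_j(g)\,D_q(h),\qquad q=g^{-1}(j).
\end{equation}
On generators, $D_q(t_i)$ is $t_i$ for $i<q-1$, is $1$ for $i=q-1,q$, and is $t_{i-1}$ for $i>q$. If $x$ is pure, then~(\ref{eq:delete}) gives
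\begin{equation}\label{eq:conj}
D_j(gxg^{-1})=D_j(g)\,D_q(x)\,D_j(g)^{-1},\qquad q=g^{-1}(j).
\end{equation}
In the simplicial group $\SPT_*$ of~\cite{BKS}, the face $d_i$ is $D_{i+1}$ and the degeneracy $s_i$ doubles strand $i+1$.

We use the following standard facts, for which see~\cite{Curtis}. A simplicial group $G$ is a Kan complex. Put
$$
N_nG=\bigcap_{i=1}^n\Ker(d_i),\qquad \calZ_nG=\bigcap_{i=0}^n\Ker(d_i).
$$
The elements of $\calZ_nG$ are the \emph{Moore cycles}, and $\pi_n(G)=\calZ_nG/d_0(N_{n+1}G)$. In our case $\calZ_n\SPT_*=\Brun_{n+1}$.

Let $S^k=\Delta[k]/\partial\Delta[k]$. Milnor's simplicial group $F[S^k]$ has the homotopy type of $\Omega S^{k+1}$~\cite{Milnor}. In degree $q$ it is free on the $\binom{q}{k}$ iterated degeneracies of the nondegenerate $k$-simplex. A Moore cycle $\alpha\in\calZ_kG$ determines a unique simplicial homomorphism $F[S^k]\to G$ sending that simplex to $\alpha$. The homomorphism $\Theta$ is the one determined by $c\in\calZ_2\SPT_*$. In degree $n-1$ it sends the free generators to the twins $c_{a,b}$.

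The next lemma is proved in the same way as its analogue for Artin braids in~\cite{CW}.

\begin{lem}\label{lem:contractible}
The simplicial group $\SPT_*$ is contractible.
\end{lem}
\begin{proof}
We have $d_0\,\sh=\mathrm{id}$ and $d_{i+1}\,\sh=\sh\, d_i$. So if $z\in\calZ_n\SPT_*$, then $\sh(z)$ lies in $N_{n+1}\SPT_*$ and has boundary $z$. Since $\SPT_0=1$, all homotopy groups vanish.
\end{proof}

\begin{prop}\label{prop:relative}
Let $G$ be a contractible simplicial group and let $H$ be a connected simplicial subgroup. For $n\geq 2$, put
$$
C=\{x\in G_n\ |\ d_ix\in H_{n-1}\textrm{ for }0\leq i\leq n\}.
$$
Then there is an epimorphism $C\to\pi_{n-1}(H)$ with kernel $H_n\cdot\calZ_nG$.
\end{prop}
\begin{proof}
Let $M$ be the group of simplicial maps $\partial\Delta[n]\to H$ under pointwise multiplication. Taking the faces of a simplex defines a homomorphism $\partial\colon C\to M$ with kernel $\calZ_nG$. It is onto, because every map from $\partial\Delta[n]$ to the contractible Kan complex $G$ extends over $\Delta[n]$.

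As $|H|$ is a connected topological group, the free homotopy classes of maps $|\partial\Delta[n]|\to |H|$ form the group $\pi_{n-1}(H)$ under pointwise multiplication. This gives a homomorphism $M\to\pi_{n-1}(H)$. Since $H$ is a Kan complex, this homomorphism is onto, and its kernel consists of the maps that extend over $\Delta[n]$. That kernel is $\partial(H_n)$, whose preimage in $C$ is $H_n\cdot\calZ_nG$.
\end{proof}

\vspace{.5cm}
\section{Freeness of Cablings and Proofs of Theorems~\ref{thm:main} and~\ref{thm:spheres}}\label{sec:cabling}
\vspace{.5cm}

\subsection{The Path of the Leftmost Strand}
Let $\Gamma_n$ be the complete graph on the vertices $1,\ldots,n$. The edges at the vertex $1$ form a spanning tree. Hence $\pi_1(\Gamma_n,1)$ is free on the triangles
$$
\tau_{a,b}=(1\to a\to b\to 1),\qquad 1<a<b\leq n.
$$

A word $w$ in $t_1,\ldots,t_{n-1}$ determines an edge path in $\Gamma_n$ starting at $1$. A letter $t_1$ preceded by the prefix $g$ contributes the edge from $g(1)$ to $g(2)$, and the other letters contribute nothing. After any prefix $g$, the path is at the vertex $g(1)$, which is the label of the strand that is then leftmost.

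\begin{lem}\label{lem:rho}
Up to homotopy relative to its endpoints, this path depends only on the element of $T_n$ represented by $w$. On pure twins it defines a homomorphism
$$
\rho\colon \PT_n\longrightarrow\pi_1(\Gamma_n,1).
$$
\end{lem}
\begin{proof}
Suppose that a defining relation is applied after a prefix $g$. The two sides of the relation induce the same permutation, so the contributions of all later letters are unchanged. A relation not involving $t_1$ contributes no edges. The word $t_1t_1$ contributes the backtrack $g(1)\to g(2)\to g(1)$. For $j\geq3$, the letter $t_j$ fixes positions $1$ and $2$, so each of $t_1t_j$ and $t_jt_1$ contributes the single edge $g(1)\to g(2)$. This proves the first assertion.

If $g$ is pure, its path is a loop at $1$, and $(gh)(p)=h(p)$ for all $h$ and $p$. So the path of $gh$ is the path of $g$ followed by the path of $h$.
\end{proof}

\begin{lem}\label{lem:triangle}
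We have $\rho(c_{a,b})=\tau_{a,b}$ for $1<a<b\leq n$.
\end{lem}
\begin{proof}
Call the three bundles $X$, $Y$, $Z$. Their first strands are $1$, $a$, $b$. The six letters of $(t_1t_2)^3$ change their order as follows:
$$
XYZ\to YXZ\to YZX\to ZYX\to ZXY\to XZY\to XYZ.
$$
Strands in the same bundle never cross. So while the two left bundles pass through each other, the leftmost strand is always the first strand of one of them. These two first strands cross exactly once, and at that moment the leftmost strand changes from one to the other. While the two right bundles pass through each other, the leftmost strand does not change.

Thus the first, third and fifth steps contribute the edges $1\to a$, $a\to b$ and $b\to 1$, and the other steps contribute nothing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:triangle}, the composite
$$
F[S^2]_{n-1}\xrightarrow{\ \Theta\ }\PT_n\xrightarrow{\ \rho\ }\pi_1(\Gamma_n,1)
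$$
takes a free basis bijectively to a free basis, so it is an isomorphism. Therefore $\Theta$ has a left inverse in degree $n-1$. Its image $K_n$ is free on the $c_{a,b}$ and is a retract of $\PT_n$. The left inverse induces left inverses on the lower central quotients. Finally, $F[S^2]$ is trivial in degrees $0$ and $1$.\hfill $\Box$

\subsection{Proof of Theorem~\ref{thm:spheres}}
We treat all spheres of dimension at least $3$ together. The following lemma is proved in~\cite[Lemma 3.2]{MW} for $G=F[S^1]$. We include the argument to show that only freeness is needed.

\begin{lem}\label{lem:free}
Let $G$ be a simplicial group which is a free group in each degree. Let $k\geq1$ and $1\neq\alpha\in\calZ_kG$. Then the homomorphism $F[S^k]\to G$ determined by $\alpha$ is injective.
\end{lem}
\begin{proof}
The image $H$ is free in each degree. It is trivial below degree $k$, and $H_k=\langle\alpha\rangle\cong\Z$. The epimorphism $F[S^k]^{\ab}\to H^{\ab}$ is onto on normalized chain complexes. The normalized complex of its source is $\Z$, concentrated in degree $k$, and the map is bijective in that degree. By the Dold--Kan correspondence, $F[S^k]^{\ab}\cong H^{\ab}$. So $F[S^k]_q\to H_q$ is an epimorphism between free groups of the same finite rank, and hence an isomorphism.
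\end{proof}

Define twins $\alpha_k\in K_{k+1}$ by
$$
\alpha_2=c,\qquad \alpha_{k+1}=[s_0\alpha_k,s_2\alpha_k].
$$

\begin{lem}\label{lem:alpha}
For every $k\geq2$, the twin $\alpha_k$ is nontrivial and Brunnian, and it determines a monomorphism $F[S^k]\to\SPT_*$.
\end{lem}
\begin{proof}
For $k=2$ this is Theorem~\ref{thm:main}. Assume the statement for $k$. The face $d_i$ kills $s_0\alpha_k$ unless $i\in\{0,1\}$, and it kills $s_2\alpha_k$ unless $i\in\{2,3\}$. So $\alpha_{k+1}$ is Brunnian. It is the image of the commutator of two distinct free generators of $F[S^k]_{k+1}$, so it is nontrivial. Now apply Lemma~\ref{lem:free} to the image of $\Theta$, which is free in each degree by Theorem~\ref{thm:main}.
\end{proof}

Let $K_{n,k}\leq\PT_n$ be generated by the $\binom{n-1}{k}$ cablings of $\alpha_k$ with $n$ strands. This group is trivial for $n\leq k$. Put
$$
C_{n,k}=\{\beta\in\PT_n\ |\ D_j\beta\in K_{n-1,k}\textrm{ for }1\leq j\leq n\}.
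$$
Theorem~\ref{thm:spheres} is the case $k=2$ of the next result.

\begin{thm}\label{thm:allspheres}
For $k\geq2$ and $n\geq2$, there is an exact sequence
$$
1\longrightarrow K_{n+1,k}\cdot\Brun_{n+1}\longrightarrow C_{n+1,k}\longrightarrow\pi_n(S^{k+1})\longrightarrow 0.
$$
\end{thm}
\begin{proof}
By Lemma~\ref{lem:alpha}, the groups $H_q=K_{q+1,k}$ form a simplicial subgroup of $\SPT_*$ isomorphic to $F[S^k]$. It is connected, and $\pi_{n-1}(H)\cong\pi_n(S^{k+1})$. Apply Lemma~\ref{lem:contractible} and Proposition~\ref{prop:relative}.
\end{proof}

\begin{example}
{\rm We describe the first two nonzero groups in Theorem~\ref{thm:spheres}.

Since $K_3=\PT_3\cong\Z$, we have $C_4=\PT_4$. The homomorphism
$$
\PT_4\longrightarrow\Z,\qquad \beta\longmapsto D_1\beta-D_2\beta+D_3\beta-D_4\beta,
$$
vanishes on $K_4\cdot\Brun_4$ and sends $\sh(c)$ to $1$. So $(t_2t_3)^3$ represents a generator of $\pi_3(S^3)$.

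Next identify $F=F[S^2]$ with its image under $\Theta$, and let $\gamma_r$ denote its lower central series. The element $z=[c_{2,3},c_{2,4}]\in K_4$ is a Moore cycle, because $K_3$ is abelian. Consider the chain complex of $\gamma_2/\gamma_3=\Lambda^2F^{\ab}$ modulo degenerate elements. It is zero below degree $3$. In degree $3$ it has the basis
$$
u=c_{2,3}\wedge c_{2,4},\qquad v=c_{2,3}\wedge c_{3,4},\qquad w=c_{2,4}\wedge c_{3,4}.
$$
In degree $4$ it has the basis $c_{2,3}\wedge c_{4,5}$, $c_{2,4}\wedge c_{3,5}$, $c_{2,5}\wedge c_{3,4}$. The boundaries of these three elements are $v$, $-u+v-w$ and $u-w$. Thus $\pi_3(\gamma_2/\gamma_3)\cong\Z/2$, generated by the class $u$ of $z$.

This group injects into $\pi_3(F/\gamma_3)$, since $\pi_4(F^{\ab})=0$. So $z$ is nonzero in $\pi_3(F)$. The $5$-strand twin $\sh(z)$ has faces $z,1,1,1,1$, and it therefore represents the generator of $\pi_4(S^3)\cong\Z/2$.\hfill $\Box$}
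\end{example}

\vspace{.5cm}
\section{Generators for Brunnian Twins and Proof of Theorem~\ref{thm:brunnian}}\label{sec:brunnian}
\vspace{.5cm}

\subsection{Preliminary Lemmas}

\begin{lem}\label{lem:basic}
Each $b_m$ is Brunnian, and $D_j(R_S)=1$ whenever $j\in S$.
\end{lem}
\begin{proof}
The twin $b_3$ is Brunnian because $\PT_2=1$. Suppose that $b_m$ is Brunnian. By~(\ref{eq:b}) and~(\ref{eq:conj}), we have $D_{m+1}b_{m+1}=b_mb_m^{-1}=1$. For $j\leq m$, strand $j$ of $v_{m+1}$ ends in position $j+1$, and $D_{j+1}\sh(b_m)=\sh(D_jb_m)=1$. So $D_j$ kills both factors of $b_{m+1}$. The second assertion follows from the first by~(\ref{eq:conj}).
\end{proof}

Fix $n\geq3$. For a nonempty set $U\subseteq\{1,\ldots,n\}$, define a normal subgroup of $\PT_n$ by
$$
L_U=\prod_{S_1\cup\cdots\cup S_t\supseteq U}[[R_{S_1},R_{S_2}],\ldots,R_{S_t}].
$$
We write $L_j$ for $L_{\{j\}}$. Note that $L_U\leq L_V$ when $V\subseteq U$.

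For normal subgroups of any group, $[AB,C]=[A,C][B,C]$, and the three subgroup lemma gives
$$
[A,[B,C]]\leq[[A,B],C]\,[[A,C],B].
$$
It follows, by induction on the length of the iterated commutator in the second entry, that
\begin{equation}\label{eq:filtration}
[L_U,L_V]\leq L_{U\cup V}.
\end{equation}

For $1\leq j\leq n$, define an endomorphism $e_j$ of $\PT_n$ by
$$
e_j(x)=v_j\,\sh(D_jx)\,v_j^{-1}.
$$
It removes strand $j$ and redraws it to the left of everything else.

\begin{lem}\label{lem:slide}
For every $x\in\PT_n$, we have $x\equiv e_j(x)$ modulo $L_j$. Consequently $\Ker(D_j)=L_j$.
\end{lem}
\begin{proof}
We show that every $g\in T_n$ satisfies
\begin{equation}\label{eq:slide}
g\,v_q\in L_j\cdot v_j\,\sh(D_jg),\qquad q=g^{-1}(j).
\end{equation}
This is clear for $g=1$. Assume it for $g$ and consider $gt_i$.

\textbf{Case I.} $i=q$ or $i=q-1$. Then $D_j(gt_i)=D_jg$, and strand $j$ ends in position $q+1$ or $q-1$, respectively. Since $t_qv_{q+1}=v_q=t_{q-1}v_{q-1}$, neither side of~(\ref{eq:slide}) changes.

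\textbf{Case II.} $i>q$. Then $D_j(gt_i)=D_j(g)t_{i-1}$, and $t_i$ commutes with $v_q$. Both sides of~(\ref{eq:slide}) are multiplied on the right by $t_i$.

\textbf{Case III.} $i\leq q-2$. Then $D_j(gt_i)=D_j(g)t_i$, so the right side of~(\ref{eq:slide}) is multiplied by $t_{i+1}$. Write $v_q=u\,t_{i+1}t_i\,v_i$, where $u=t_{q-1}\cdots t_{i+2}$ may be empty. Since $t_i$ commutes with $u$, and $t_{i+1}$ commutes with $v_i$, we get
$$
(gt_iv_q)(gv_qt_{i+1})^{-1}=gu\,(t_it_{i+1})^3\,(gu)^{-1}.
$$
This is a basic twin, and its support contains $(gu)(i+2)=j$. Hence it lies in $L_j$.

This proves~(\ref{eq:slide}). For pure $g$ we have $q=j$, which gives the congruence and hence $\Ker(D_j)\leq L_j$. The opposite inclusion follows from Lemma~\ref{lem:basic}.
\end{proof}

\begin{lem}\label{lem:key}
If $x\in L_U$, then $x\equiv e_j(x)$ modulo $L_{U\cup\{j\}}$.
\end{lem}
\begin{proof}
First let $r=g\,\sh^p(b_m)\,g^{-1}$ be a basic twin with support $S$. We claim that
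\begin{equation}\label{eq:key}
r\equiv e_j(r)\pmod{L_{S\cup\{j\}}}.
\end{equation}
If $j\in S$, then $e_j(r)=1$ and $r\in L_S$, so the claim holds. Otherwise put $q=g^{-1}(j)$.

\textbf{Case I.} $q\leq p$. The twin $v_q$ commutes with $\sh^p(b_m)$, so we may replace $g$ by $gv_q$ and assume $q=1$. Put $g'=v_j\,\sh(D_jg)$. Both $g$ and $g'$ carry strand $j$ to position $1$, and $D_jg'=D_jg$. So $k=g(g')^{-1}$ is pure and $D_jk=1$. By Lemma~\ref{lem:slide}, $k\in L_j$. Formula~(\ref{eq:conj}) gives
$$
e_j(r)=g'\,\sh^p(b_m)\,(g')^{-1}=k^{-1}rk.
$$
Thus $r^{-1}e_j(r)\in[R_S,L_j]\leq L_{S\cup\{j\}}$.

\textbf{Case II.} $q>p+m$. The twin $t_{q-1}\cdots t_{p+m+1}$ commutes with $\sh^p(b_m)$. Multiplying $g$ on the right by it, we may assume $q=p+m+1$. By~(\ref{eq:b}), we have $r=r'r''$, where
$$
r'=g\,\sh^p(b_{m+1})\,g^{-1},\qquad r''=h\,\sh^{p+1}(b_m)\,h^{-1},\qquad h=g\,\sh^p(v_{m+1}).
$$
The basic twin $r'$ has support $S\cup\{j\}$, so it lies in $L_{S\cup\{j\}}$ and is killed by $e_j$. The basic twin $r''$ has support $S$ and falls under Case I, because $h^{-1}(j)=p+1$. This proves~(\ref{eq:key}).

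Say that a normal subgroup $A\leq L_V$ has \emph{type} $V$ if $e_j(a)\equiv a$ modulo $L_{V\cup\{j\}}$ for all $a\in A$. The condition can be checked on generators, so $R_S$ has type $S$.

Suppose that $A$ and $B$ have types $V$ and $W$. For $a\in A$ and $b\in B$, write $e_j(a)=aa'$ and $e_j(b)=bb'$, with $a'\in L_{V\cup\{j\}}$ and $b'\in L_{W\cup\{j\}}$. By~(\ref{eq:filtration}), modulo $L_{V\cup W\cup\{j\}}$ the element $a'$ centralizes $L_W$ and the element $b'$ centralizes $L_V$. Hence
$$
e_j([a,b])=[aa',bb']\equiv[a,b]\pmod{L_{V\cup W\cup\{j\}}},
$$
and $[A,B]$ has type $V\cup W$.

By induction, $[[R_{S_1},R_{S_2}],\ldots,R_{S_t}]$ has type $S_1\cup\cdots\cup S_t$. If this union contains $U$, the subgroup also has type $U$. Such subgroups generate $L_U$, so $L_U$ has type $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:brunnian}}
The product in the statement is $L_{\{1,\ldots,n\}}$. It is contained in every $L_j=\Ker(D_j)$, so it consists of Brunnian twins.

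Conversely, let $x\in\Brun_n$. Then $e_j(x)=1$ for all $j$, and $x\in L_1$ by Lemma~\ref{lem:slide}. If $x\in L_{\{1,\ldots,j-1\}}$, then Lemma~\ref{lem:key} gives $x\in L_{\{1,\ldots,j\}}$. By induction, $x\in L_{\{1,\ldots,n\}}$.\hfill $\Box$

\medskip
The leftmost strand shows that the conjugates of $b_n$ are needed.

\begin{prop}\label{prop:onto}
For $n\geq3$, we have $\rho(b_n)=\tau_{2,3}$. In particular, $b_n\notin[\PT_n,\PT_n]$. Moreover, $\rho$ maps $\Brun_n$ onto $\pi_1(\Gamma_n,1)$.
\end{prop}
\begin{proof}
The word $\sh(b_m)$ does not contain $t_1$. So the path of $v_{m+1}\sh(b_m)^{-1}v_{m+1}^{-1}$ is the path of $v_{m+1}$ followed by its reverse. By~(\ref{eq:b}), $\rho(b_n)=\rho(b_3)=\tau_{2,3}$, which is nonzero in the abelianization of $\pi_1(\Gamma_n,1)$.

Given $1<a<b\leq n$, choose $g\in\langle t_2,\ldots,t_{n-1}\rangle$ with $g(2)=a$ and $g(3)=b$. Then $gb_ng^{-1}$ is Brunnian, and $\rho(gb_ng^{-1})=\tau_{a,b}$.
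\end{proof}

\vspace{.5cm}
\section{Right-Angled Artin Groups and Proof of Theorem~\ref{thm:raag}}\label{sec:raag}
\vspace{.5cm}

In this section $G=\PT_7$, and cohomology has rational coefficients. We find a property of $G$ that prevents its subgroups of finite index from being retracts of right-angled Artin groups.

\subsection{A Splitting of $\PT_7$}
There is no defining relation between $t_3$ and $t_4$, so
\begin{align*}
T_7&=\langle t_1,t_2,t_3,t_5,t_6\rangle\ast_{\langle t_1,t_2,t_5,t_6\rangle}\langle t_1,t_2,t_4,t_5,t_6\rangle\\
&=(T_4\times T_3)\ast_{T_3\times T_3}(T_3\times T_4).
\end{align*}
Let $\calT$ be the Bass--Serre tree of this amalgam. The edges of the quotient graph $G\backslash\calT$ correspond to the cosets in $\Sigma_7/(\Sigma_3\times\Sigma_3)$. These are the ordered partitions $(I\,|\,p\,|\,J)$ of $\{1,\ldots,7\}$ with $|I|=|J|=3$. Such an edge joins the vertices $(I\cup\{p\}\,|\,J)$ and $(I\,|\,\{p\}\cup J)$. The graph is connected, with $70$ vertices and $140$ edges.

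The stabilizer $G_e$ of an edge $e$ of $\calT$ lying over $(I\,|\,p\,|\,J)$ is free abelian on
$$
x_e=g\,c\,g^{-1},\qquad y_e=g\,\sh^4(c)\,g^{-1},
$$
for a suitable $g\in T_7$. These are basic twins with supports $I$ and $J$. If two edges of $\calT$ share a vertex, then their stabilizers have infinite intersection. Indeed, the stabilizer of that vertex is conjugate in $T_7$ to $\PT_4\times\PT_3$ or $\PT_3\times\PT_4$, and its factor $\PT_3$ fixes every incident edge.

For a $3$-element set $I$, let $\lambda_I\colon G\to\PT_3\cong\Z$ delete all strands outside $I$. On a conjugate of $\sh^p(c)$ with support $S$, the value of $\lambda_I$ is $\pm1$ if $S=I$ and $0$ otherwise. In particular, $\lambda_I$ and $\lambda_J$ restrict to a basis of $H^1(G_e)$.

\begin{lem}\label{lem:radical}
There is a nonzero class $\chi\in H^1(G)$ such that $\chi\smile\psi=0$ for all $\psi\in H^1(G)$.
\end{lem}
\begin{proof}
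Consider the Mayer--Vietoris sequence~\cite[VII.9]{Brown}
$$
\bigoplus_vH^1(G_v)\longrightarrow\bigoplus_eH^1(G_e)\longrightarrow H^2(G)\longrightarrow\bigoplus_vH^2(G_v),
$$
where $v$ and $e$ run over the vertices and edges of $G\backslash\calT$.

Fix $e=(I\,|\,p\,|\,J)$. The other edges at the vertex $v=(I\cup\{p\}\,|\,J)$ have the form $(I'\,|\,p'\,|\,J)$ with $I'\neq I$, and $\lambda_I$ vanishes on their stabilizers. So the first map sends $\lambda_I|_{G_v}$ to $\pm\lambda_I|_{G_e}$, with all other components zero. The other endpoint of $e$ gives $\pm\lambda_J|_{G_e}$ in the same way. Hence the first map is onto, and the last map is injective.

The group $G$ maps onto $\pi_1(G\backslash\calT)$, which is free of rank $71$. Let $\chi$ be the pullback of a nonzero class in $H^1(G\backslash\calT)$. It vanishes on every $G_v$, and so does $\chi\smile\psi$ for any $\psi$. By injectivity, $\chi\smile\psi=0$.
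\end{proof}

\begin{prop}\label{prop:nofactor}
Let $R$ be a subgroup of finite index in $G$. Then the inclusion $R\to G$ does not factor through a right-angled Artin group.
\end{prop}
\begin{proof}
Suppose that it factors as
$$
R\xrightarrow{\ s\ }A_\Lambda\xrightarrow{\ r\ }G,
$$
where $A_\Lambda$ is the right-angled Artin group of a graph $\Lambda$. Let $\Lambda'$ be the full subgraph on those vertices $v$ for which $r(v)$ is nonzero in $H_1(G;\Q)$. Let $\pi\colon A_\Lambda\to A_{\Lambda'}$ kill the other vertices, and put $f=\pi s$.

For $\psi\in H^1(G)$, define $\bar\psi\colon A_{\Lambda'}\to\Q$ on vertices by $\bar\psi(v)=\psi(r(v))$. Then $\bar\psi\pi=\psi r$, and hence
\begin{equation}\label{eq:psi}
\bar\psi\circ f=\psi|_R.
\end{equation}

We first show that $f(R)$ is conjugate into $A_{\Lambda_0}$ for a single component $\Lambda_0$ of $\Lambda'$. The group $A_{\Lambda'}$ is the free product of the groups of the components. So it acts on a tree $\calU$ with trivial edge stabilizers, in which every nontrivial vertex stabilizer is conjugate to one of these groups. A nontrivial element fixes at most one vertex of $\calU$.

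For an edge $e$ of $\calT$, put $R_e=R\cap G_e\cong\Z^2$. Applying~(\ref{eq:psi}) to $\lambda_I$ and $\lambda_J$ shows that $f$ is injective on $R_e$. By the Kurosh subgroup theorem, $f(R_e)$ fixes a vertex $u_e$ of $\calU$, and this vertex is unique. If $e$ and $e'$ share a vertex, then $f(R_e\cap R_{e'})$ is nontrivial, so $u_e=u_{e'}$. Since $\calT$ is connected, all the $u_e$ are equal to one vertex $u$. Uniqueness gives $f(x)u_e=u_{xe}$ for $x\in R$. So $f(R)$ fixes $u$, as required.

Now suppose that $\bar\psi$ vanishes on the vertices of $\Lambda_0$. Then $\psi|_R=0$ by~(\ref{eq:psi}), so $\psi=0$ because $R$ has finite index. Thus the linear map
\begin{equation}\label{eq:inj}
\psi\longmapsto\big(\bar\psi(v)\big)_{v\in\Lambda_0}
\end{equation}
is injective on $H^1(G)$.

Take $\chi$ as in Lemma~\ref{lem:radical}, and choose $v\in\Lambda_0$ with $\bar\chi(v)\neq0$. If $w$ is adjacent to $v$ in $\Lambda_0$, then $r(v)$ and $r(w)$ commute. Evaluating $\chi\smile\psi=0$ on the torus that they define gives
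$$
\bar\chi(v)\,\bar\psi(w)=\bar\chi(w)\,\bar\psi(v)\qquad\textrm{for all }\psi\in H^1(G).
$$
Since $w\in\Lambda'$, some $\psi$ has $\bar\psi(w)\neq0$. It follows that $\bar\chi(w)\neq0$, and that for every $\psi$ the ratio $\bar\psi/\bar\chi$ takes the same value at $v$ and $w$.

As $\Lambda_0$ is connected, every $\bar\psi$ is a multiple of $\bar\chi$ on $\Lambda_0$. The injectivity of~(\ref{eq:inj}) now gives $\dim H^1(G)\leq1$. This is a contradiction, since the classes $\lambda_I$ are linearly independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:raag}}
Let $n\geq7$. Deleting the last $n-7$ strands is a retraction $D\colon\PT_n\to G$. Suppose that a subgroup $P$ of finite index in $\PT_n$ is a retract of a right-angled Artin group $A$. Then $R=P\cap G$ has finite index in $G$, and its inclusion factors as
$$
R\hookrightarrow P\hookrightarrow A\longrightarrow P\xrightarrow{\ D\ }G.
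$$
This contradicts Proposition~\ref{prop:nofactor}.

For $n\leq6$, the group $\PT_n$ is a free product of finitely many free abelian groups by~\cite{BSV,GLR,MR}, so it is a right-angled Artin group.\hfill $\Box$

\end{document}
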